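\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cat{{\rm{CAT}}$(0)$ }
\def\aut{{\rm Aut}(F_n)}
\def\saut{{\rm SAut}(F_n)}
\def\out{{\rm Out}(F_n)}
\def\fix{{\rm Fix}}
\def\sym{{\rm sym}}
\def\G{\Gamma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\En{\mathcal E}
\def\T{\mathcal T}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\ssm{\smallsetminus}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title[Fixed points for ${\rm Aut}(F_n)$ beyond linear dimension]
{CAT$(0)$ complexes, Hadamard manifolds, and fixed points for ${\rm Aut}(F_n)$ beyond linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

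\begin{abstract}
We prove that for large $n$, every cellular action of $\aut$ on a CAT$(0)$ polyhedral complex with finitely many shapes of cells and dimension at most $n^{37/36}$ has a global fixed point. Earlier bounds were linear in $n$, and the topological methods behind them cannot reach dimension $2n-3$. The proof rests on a fixed-point criterion for arbitrary complete CAT$(0)$ spaces that combines Helly's theorem with energy minimisation. We also prove that for $n\ge 7$ the least dimension of a Hadamard manifold on which $\saut$ acts non-trivially by isometries is exactly $\frac12n(n+1)-1$. For semisimple actions the least dimension lies between $2^{n-2}-1$ and $2^n-2$.
\end{abstract}

\maketitle

How large must the dimension of a complete \cat space be if $\aut$ acts on it by isometries without a fixed point? Bridson \cite{Br} obtained a lower bound of roughly $2n/3$ by applying Helly-type theorems to the fixed-point sets of subgroups. The smallest example known to us is the symmetric space ${\rm SL}(n,\R)/{\rm SO}(n)$, of dimension $\frac12n(n+1)-1$.

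There is a barrier between these bounds. As Bridson points out, his argument works in any contractible space in which groups with bounded orbits have non-empty, contractible fixed-point sets. The action of $\out$ on the spine of Outer space has these properties \cite{CV,KV}, and the spine has dimension $2n-3$. So any theorem that reaches this dimension must use non-positive curvature in some further way. Our main result passes the barrier by a power of $n$.

\begin{thmA}\label{t:cell}
For all sufficiently large $n$, every action of $\aut$ or $\saut$ by cellular isometries on a \cat polyhedral complex with finitely many isometry types of cells and dimension at most $n^{37/36}$ has a fixed point.
\end{thmA}

Here $\saut$ is the preimage of ${\rm SL}(n,\Z)$. The cells may be Euclidean or hyperbolic, and the complex need not be locally finite. In Farb's terminology \cite{Fa}, $\aut$ has property ${\rm FA}_d$ for $d\le n^{37/36}$. We have not optimised the exponent.

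It follows that, for large $n$, no cocompact $\out$-complex of dimension $O(n)$ without a fixed point carries an invariant piecewise Euclidean or piecewise hyperbolic \cat metric. An example is the free splitting complex. It is contractible \cite{Ha} and Gromov hyperbolic \cite{HM}, and Gersten's obstruction \cite{Ge} does not apply to it because Nielsen transformations have fixed points there.

For Hadamard manifolds we can answer the opening question exactly.

\begin{thmA}\label{t:had}
Let $n\ge 7$ and let $\saut$ act non-trivially by isometries on a Hadamard manifold $X$.
\begin{enumerate}
\item $\dim X\ge \frac12n(n+1)-1$.
\item If the action is by semisimple isometries, then $\dim X\ge 2^{n-2}-1$.
\end{enumerate}
\end{thmA}

The symmetric space shows that (1) is sharp. The action of ${\rm SL}(n,\Z/2)$ on non-zero vectors gives an orthogonal representation of degree $2^n-2$, so (2) is sharp up to a factor of about $4$. The bound for semisimple actions in \cite[Theorem 7.6]{Br} is $2n-4$.

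\subsection*{General Criteria}
Theorem \ref{t:cell} follows from a statement about all complete \cat spaces. Fix a basis $x_1,\dots,x_n$ of $F_n$. Let $\lambda_{ij}$ and $\rho_{ij}$ be the Nielsen transformations that send $x_i$ to $x_jx_i$ and $x_ix_j$ respectively and fix the other basis elements. A group with finite generating set $S$ has \emph{almost fixed points} if $\inf_y\max_{s\in S}d(y,sy)=0$.

\begin{thmA}\label{t:general}
Let $n$ be sufficiently large and let $\saut$ act by isometries, without a fixed point, on a complete \cat space of dimension at most $n^{37/36}$. Then the free group $\<\rho_{1j}\mid 2\le j\le n/2+1\>$ has almost fixed points but no fixed point.
\end{thmA}

This behaviour is impossible for cellular actions as in Theorem \ref{t:cell}. We have not been able to exclude it in arbitrary complete \cat spaces, even for semisimple actions. In that generality a superlinear bound remains open.

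The main tool is the following criterion. Write $[n]=\{1,\dots,n\}$. A \emph{column system of degree $n$} in a group $\G$ consists of subgroups $M_{ij}$, for distinct $i,j\in[n]$, and a finite subgroup $W$ with an epimorphism to $\sym(n)$. With $M_{i,S}=\<M_{ij}\mid j\in S\>$ for $S\subseteq[n]\ssm\{i\}$, we require:
\begin{enumerate}
\item[(C1)] $wM_{ij}w^{-1}=M_{w(i)w(j)}$ for all $w\in W$;
\item[(C2)] $M_{ij}$ commutes with $M_{kl}$ if $i\ne k$, $i\ne l$ and $j\ne k$;
\item[(C3)] $M_{kl}$ normalises $M_{i,\{k,l\}}$ if $i,k,l$ are distinct.
\end{enumerate}

\begin{thmA}[Column Criterion]\label{t:column}
There is an absolute constant $n_0$ with the following property. Let $\G$ be generated by the subgroups in a column system of degree $n\ge n_0$, and let $\G$ act by isometries on a complete \cat space of dimension at most $n^{37/36}$. If $M_{i,S}$ has a fixed point whenever $|S|\le n/2$, then $\G$ has a fixed point.
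\end{thmA}

To prove this we choose a $W$-fixed point $x$ that almost minimises a weighted sum of squared distances to the sets $\fix(M_{i,S})$. The squared distance from $x$ to $\fix(M_{i,S})$ is a function $\varphi(|S|)$. In Section \ref{s:stab} we use (C2) and the dimension bound to show that $\varphi(k)$ levels off at the rate $1/k$. In Section \ref{s:proof} we use (C3) to show that, when this happens, $x$ is not almost minimising after all.

\subsection*{History and Comparison}
Helly's theorem was applied to fixed-point problems by Farb \cite{Fa}. Linear bounds for $\aut$ are due to Bridson \cite{Br}, Varghese \cite{Va} and Ye \cite{Ye}. Chen, Zhang and Zhao \cite{CZZ} recently obtained bounds for automorphism groups of free products. The idea of exploiting the many commuting conjugates of a column subgroup comes from \cite{Br}. Actions on \cat cube complexes have fixed points in every dimension by property (T) \cite{KKN}, but property (T) does not give this for other complexes, as Euclidean buildings show.

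The use of energy and of inner products in tangent cones follows work such as that of Izeki and Nayatani \cite{IN}. The positivity of the terms coming from commuting generators is also central in \cite{KKN}. Comparing distances to fixed-point sets by means of normalising subgroups is an idea of Shalom that was developed by Mimura \cite{Mi}. Lemma \ref{l:helly} is the standard link between Helly's theorem and convex programming. Lemma \ref{l:sparse}(2) follows Lov\'asz's proof of the colourful Helly theorem (cf.~\cite{KM}).

For lattices acting on Riemannian manifolds, a counterpart of Theorem \ref{t:had}(1) was proved by Bestvina and Feighn \cite{BF}. The group of sign changes that we use in Section \ref{s:had} is a familiar tool in the study of actions and representations of $\aut$ and $\out$; see \cite{BV,Ki}.

\section{Projections in \cat spaces}\label{s:proj}

In this section $X$ is a complete \cat space. Our reference is \cite{BH}. As in \cite{Br}, dimension means covering dimension.

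The projection to a non-empty closed convex set $C$ is $1$-Lipschitz, and if $p$ is the projection of $y$ then
\begin{equation}\label{e:proj}
d(y,c)^2\ge d(y,p)^2+d(p,c)^2\quad\text{for all }c\in C;
\end{equation}
see \cite[II.2.4]{BH}. We also need Reshetnyak's inequality \cite[Proposition 2.4]{St}: any four points satisfy
\begin{equation}\label{e:quad}
d(y,z')^2+d(y',z)^2\le d(y,z)^2+d(y',z')^2+2\,d(y,y')\,d(z,z').
\end{equation}

\begin{lemma}\label{l:inv}
Let $H$ be a group of isometries with a fixed point and let $C$ be a non-empty, closed, convex, $H$-invariant set. The projection to $\fix(H)$ maps $C$ into itself, and therefore does not increase the distance to $C$.
\end{lemma}

\begin{proof}
Let $p$ be the projection of $y\in C$ to $\fix(H)$. The projection of $p$ to $C$ is fixed by $H$ and is no further from $y$ than $p$ is, so it equals $p$.
\end{proof}

\begin{lemma}\label{l:pyth}
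If $H$ and $H'$ commute and each has a fixed point, then they have a common fixed point, and for all $y$,
$$d(y,\fix(H)\cap\fix(H'))^2\le d(y,\fix(H))^2+d(y,\fix(H'))^2.$$
\end{lemma}

\begin{proof}
Let $p,p'$ be the projections of $y$ to $\fix(H),\fix(H')$, and let $q$ be the projection of $p$ to $\fix(H')$. By Lemma \ref{l:inv}, $q\in\fix(H)$. By \eqref{e:quad},
$$d(y,q)^2+d(p,p')^2\le d(y,p)^2+d(y,p')^2+d(p,q)^2+d(q,p')^2,$$
and by \eqref{e:proj} the last two terms add up to at most $d(p,p')^2$.
\end{proof}

\subsection*{Inner products}
Given a basepoint $x$, write $|y|=d(x,y)$ and
$$\<y,z\>=|y|\,|z|\cos\angle_x(y,z),$$
with value $0$ if $y$ or $z$ is $x$. Let $y_t$ be the point of $[x,y]$ with $|y_t|=t|y|$.

\begin{lemma}\label{l:ip} For all $y,y',z,z'\in X$:
\begin{enumerate}
\item $|\<y,z\>-\<y',z\>-\<y,z'\>+\<y',z'\>|\le d(y,y')\,d(z,z')$;
\item $|\<y,z\>-\<y',z\>|\le d(y,y')\,|z|$;
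\item if $p$ is the projection of $x$ to a closed convex set $C$, then
$$2\<y,p\>\ge d(x,C)^2-d(y,C)^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(y_t,y'_t)\le t\,d(y,y')$, and $t^{-2}d(y_t,z_t)^2\to|y|^2+|z|^2-2\<y,z\>$ as $t\to0$. So (1) follows by applying \eqref{e:quad} to $y_t,y'_t,z_t,z'_t$ and using the symmetry between $z$ and $z'$. Taking $z'=x$ gives (2).

For (3), let $q$ be the projection of $y$ to $C$. Angle comparison and \eqref{e:proj} give $2\<q,p\>\ge|q|^2+|p|^2-d(p,q)^2\ge2|p|^2$. Hence, by (2),
$$2\<y,p\>\ge2|p|^2-2|p|\,d(y,q)\ge|p|^2-d(y,q)^2.\qedhere$$
\end{proof}

\begin{lemma}[Almost Balanced Points]\label{l:bal}
Let $C_1,\dots,C_m$ be non-empty closed convex sets and let $\mu_i>0$. Suppose that $\En(y)=\sum\mu_i\,d(y,C_i)^2$ is invariant under a finite group of isometries $W$. For each $\e>0$ there is a basepoint $x\in\fix(W)$ whose projections $p_i\in C_i$ satisfy
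$$\sum\mu_i\<y,p_i\>\le\e\,|y|\sqrt{\En(x)}\quad\text{for all }y\in X.$$
\end{lemma}

\begin{proof}
Ekeland's variational principle \cite{Ek}, applied to the continuous non-negative function $\sqrt\En$ on the complete space $\fix(W)$, provides $x$ with
$$\sqrt{\En(y)}\ge\sqrt{\En(x)}-\e\,d(x,y)$$
for all $y\in\fix(W)$. The sublevel sets of $\En$ are convex and $W$-invariant, so by Lemma \ref{l:inv} projection to $\fix(W)$ does not increase $\En$. The inequality therefore holds for all $y\in X$. On the other hand, the first variation formula \cite[II.3.6]{BH} gives
$$\En(y_t)\le\sum\mu_i\,d(y_t,p_i)^2=\En(x)-2t\sum\mu_i\<y,p_i\>+o(t).$$
If $\En(x)>0$, compare the two inequalities as $t\to0$. If $\En(x)=0$, then every $p_i$ equals $x$.
\end{proof}

\subsection*{Dimension}
Helly's theorem says that if $\dim X\le d$, then a finite family of closed convex sets has a common point provided that every subfamily with at most $d+1$ members does \cite[Corollary 2.4]{Br}. We use it in the following form.

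\begin{lemma}\label{l:helly}
Let $\dim X\le d$ and let $C_1,\dots,C_m$ be closed convex sets with a common point. The projection of $x$ to $\bigcap C_i$ is also its projection to the intersection of at most $d$ of the sets.
\end{lemma}

\begin{proof}
Let $R$ be the largest distance from $x$ to an intersection of at most $d$ of the sets. By Helly's theorem, the closed ball of radius $R$ about $x$ meets $\bigcap C_i$. The lemma follows from the uniqueness of nearest points.
\end{proof}

\section{Column systems and patterns}\label{s:patterns}

Fix a column system of degree $n$ acting on a complete \cat space $X$ of dimension at most $d$, and a basepoint $x\in\fix(W)$. Assume that $M_{i,S}$ has a fixed point whenever $|S|\le n/2$.

A \emph{pattern} is a set $P\subseteq A\times E$, where $A,E\subseteq[n]$ are disjoint, such that each \emph{column} $P_i=\{j\mid(i,j)\in P\}$ has at most $n/2$ elements. We call the elements of $A$ \emph{heads}, the elements of $E$ \emph{tails}, and the remaining indices \emph{spare}. The groups $M_{i,P_i}$ commute by (C2), so
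$$C_P=\bigcap_{(i,j)\in P}\fix(M_{ij})$$
is non-empty. Let $p_P$ be the projection of $x$ to $C_P$ and put $\Phi(P)=|p_P|^2$. When $P=\{i\}\times S$ we write $C_{i,S}$ and $p_{i,S}$.

By (C1), an element of $W$ that induces the permutation $\pi$ sends $p_P$ to $p_{\pi P}$. In particular $|p_{i,S}|^2$ depends only on $|S|$, and we denote it by $\varphi(|S|)$. From \eqref{e:proj},
\begin{equation}\label{e:nest}
d(p_P,p_Q)^2\le\Phi(Q)-\Phi(P)\quad\text{if }P\subseteq Q.
\end{equation}
Thus $\Phi$ and $\varphi$ are non-decreasing. If $P^i$ is obtained from $P$ by deleting the column with head $i$, then Lemma \ref{l:pyth} gives
\begin{equation}\label{e:subadd}
\Phi(P)\le\Phi(P^i)+\varphi(|P_i|).
\end{equation}

\begin{lemma}\label{l:norm}
Suppose that $i\ne k$, $i\notin S\cup T$, $k\notin T$ and $|S|+|T|\le n/2$. Then
$$2\<p_{k,T},p_{i,S}\>\ge\varphi(|S|)-\varphi(|S|+|T|).$$
If in addition $k\notin S$, then $\<p_{k,T},p_{i,S}\>\ge0$.
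\end{lemma}

\begin{proof}
By (C2) and (C3), $M_{k,T}$ normalises $M_{i,S\cup T}$. So Lemma \ref{l:inv} gives
$$d(p_{k,T},C_{i,S})^2\le d(p_{k,T},C_{i,S\cup T})^2\le\varphi(|S|+|T|).$$
If $k\notin S$, then $M_{k,T}$ centralises $M_{i,S}$ and the bound improves to $\varphi(|S|)$. Now apply Lemma \ref{l:ip}(3).
\end{proof}

The next lemma allows us to rearrange a pattern at a cost that is the product of two increments.

\begin{lemma}[Exchange Lemma]\label{l:exchange}
Let $P'\subseteq P$ be patterns and let $S'\subseteq S$. Let $\pi$ be a permutation that fixes every index occurring in $P'$ or in $\{i\}\times S'$. Then
$$|\<p_P,p_{i,S}\>-\<p_{\pi P},p_{i,S}\>|\le2\sqrt{\Phi(P)-\Phi(P')}\,\sqrt{\varphi(|S|)-\varphi(|S'|)}.$$
In particular, if $S'=\emptyset$ then $\pi$ is allowed to move $i$.
\end{lemma}

\begin{proof}
A lift of $\pi$ to $W$ fixes $x$, $p_{P'}$ and $p_{i,S'}$. Hence $\<p_P,p_{i,S'}\>=\<p_{\pi P},p_{i,S'}\>$ and $d(p_P,p_{\pi P})\le2\,d(p_P,p_{P'})$. Apply Lemma \ref{l:ip}(1) and \eqref{e:nest}.
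\end{proof}

\begin{lemma}\label{l:sparse}
Let $P\subseteq A\times E$ be a pattern and let $1\le k\le n/2$.
\begin{enumerate}
\item All but at most $d/k$ heads $i$ satisfy $\Phi(P)\le\Phi(P^i)+\varphi(k)$.
\item If at least $d/k$ indices are spare, then $\Phi(P)\le(|A|+d/k)\,\varphi(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{l:helly} provides $Q\subseteq P$ with $|Q|\le d$ and $\Phi(Q)=\Phi(P)$. At most $d/k$ columns of $Q$ have more than $k$ elements. For any other head, $\Phi(Q)\le\Phi(Q^i)+\varphi(k)\le\Phi(P^i)+\varphi(k)$.

(2) Enlarge $A$ to $A'$ by adding $\lfloor d/k\rfloor$ spare indices. Among the patterns in $A'\times E$ whose columns have at most $k$ elements, choose $Q$ with $\Phi(Q)$ maximal. By Lemma \ref{l:helly} we may assume $|Q|\le d$, so at least $|A|$ heads $i$ have $|Q_i|<k$. For such a head and any $j\in E$, adding $(i,j)$ to $Q$ cannot increase $\Phi$, so $M_{ij}$ fixes $p_Q$. Thus $p_Q\in C_{\pi P}$ for some permutation $\pi$ of $A'$. Hence $\Phi(P)\le\Phi(Q)\le|A'|\,\varphi(k)$, by \eqref{e:subadd}.
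\end{proof}

\section{Stabilisation at a balanced point}\label{s:stab}

In this section and the next we assume that Theorem \ref{t:column} fails for an action with $n$ large. We write $f\lesssim g$, or $f=\tilde O(g)$, if $f\le C(\log n)^Cg$ for an absolute constant $C$.

\subsection*{The choice of basepoint}
Put
$$d=\lfloor n^{37/36}\rfloor,\quad\delta=d/n,\quad D=2\lceil n^{1/35}\rceil,\quad L=D^{20},\quad J=\lceil2\log_2n\rceil.$$
Then $n$ is comparable to $D^{35}$, and $\delta/D$ is at most a fixed negative power of $n$. Let $I_j$ be the set of integers in $(jL,(j+1)L]$. Define weights by
$$\mu(s)=2^{-j}/L\quad(s\in I_j,\ 1\le j\le J),\qquad\mu(D^5)=4D^8/n.$$
Sums over $s$ run over these values. The small weight at $D^5$ is needed only at the end of Section \ref{s:proof}. Writing $\av$ for an average, we apply Lemma \ref{l:bal}, with $\e=n^{-10}$, to
$$\En(y)=\sum_s\mu(s)\av_{i\notin S,\ |S|=s}d(y,C_{i,S})^2,$$
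where the average is over both $i$ and $S$. This determines our basepoint $x$.

Since $\G$ does not fix $x$, we have $\varphi(1)>0$. Rescale the metric so that
$$\varphi(L/2)=1.$$
The conclusion of Lemma \ref{l:bal} is unaffected. By Lemma \ref{l:sparse}(2), $\varphi(s)\le1+2d/L\le n$ for all $s\le n/2$. Hence $\En(x)\le2n$, and $|p_P|\le n$ for every pattern $P$. Consequently
\begin{equation}\label{e:bal}
\sum_s\mu(s)\av_{i\notin S,\ |S|=s}\<p_P,p_{i,S}\>\le n^{-8}\quad\text{for every pattern }P.
\end{equation}

\begin{prop}[Stabilisation]\label{p:stab}
Let $\Delta_j=\varphi(jL)-1$. Then
\begin{enumerate}
\item $1-\varphi(k)\lesssim D^2/k$ for $D^2\le k\le L/2$;
\item $2^{-j}\Delta_j\lesssim D/\sqrt L$ for $1\le j\le J+2$.
\end{enumerate}
\end{prop}

The idea is to take a random pattern $P$ with many heads. If $\varphi$ has not levelled off, Lemma \ref{l:sparse} forces $p_P$ to be closer than $x$ to the fixed-point set of a further column. This is in tension with \eqref{e:bal}. The proof occupies the rest of the section.

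\subsection*{Random patterns}
Fix $j\le J$ and $k$ with $D^2\le k\le L/2$. Put $h=(j+2)L$, $a_0=\lceil4d/k\rceil$ and $\alpha=a_0/n$. Then
\begin{equation}\label{e:alpha}
\delta/L\le\alpha\le5\delta/k\le D/k\le1/D.
\end{equation}
Let $T_1,\dots,T_n$ be independent, uniformly random $h$-element subsets of $[n]$. For disjoint sets $A,E$ of sizes $a,b$, let $P=P(A,E)$ be the pattern with columns $P_i=T_i\cap E$ for $i\in A$. Define
$$\Psi(a,b)=\E\,\Phi(P),\qquad\eta_s(a,b)=\E\big[\varphi(s)-d(p_P,C_{i,S})^2\big],$$
where $i$ is spare and $S\subseteq E$ has $s$ elements. By symmetry, the choices of $A,E,i,S$ do not matter. The quantity in square brackets is non-negative, by (C2) and Lemma \ref{l:inv}. The function $\Psi$ is non-decreasing in each variable, and we set $\Psi(a,b)=0$ for $a<0$.

We work in the range
$$0\le a\le a_0,\qquad n-3n/D\le b\le n-2n/D.$$
Here at least $n/D$ indices are spare, so Lemma \ref{l:sparse}(2), with $L/2$ in place of $k$, gives
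\begin{equation}\label{e:size}
\Psi(a,b)\le2a_0.
\end{equation}
Put $U=\lceil3\alpha(J+2)L\rceil$ and $Z=\lceil9(J+2)L/D\rceil$. Both are less than $L/2$ and greater than a fixed positive power of $n$. The Chernoff bound holds for sampling without replacement \cite{Ho}. Thus a uniformly random set $S$ of any given size at most $(J+2)L$ satisfies
\begin{equation}\label{e:typical}
|S\cap A|\le U\quad\text{and}\quad|S\ssm E|\le Z
\end{equation}
with probability at least $1-n^{-10}$.

\begin{lemma}\label{l:marginal}
If $s\in I_j$ and $0\le a<a_0$, then
$$\varphi(s)-\eta_s(a,b)-1/n\ \le\ \Psi(a+1,b)-\Psi(a,b)\ \le\ \varphi(h).$$
If also $a+1\ge a_0/2$, then $\eta_s(a,b)\ge\frac13(\varphi(s)-\varphi(k))$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{e:subadd}. Let $i$ be spare and let $Q=P(A\cup\{i\},E)$. By \eqref{e:typical}, $|Q_i|\ge s$ with probability at least $1-n^{-10}$. Choose an $s$-element set $S$ uniformly in $Q_i$ when this holds, and uniformly in $E$ otherwise. Then $S$ is uniformly distributed in $E$ and independent of $P$. When $S\subseteq Q_i$ we have $p_Q\in C_{i,S}$, so
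$$d(p_P,C_{i,S})^2\le\Phi(Q)-\Phi(P)$$
by \eqref{e:nest}. Taking expectations gives the lower bound.

If $a+1\ge a_0/2$ then $d/k\le(a+1)/2$. The columns of $Q$ are exchangeable, so by Lemma \ref{l:sparse}(1) we have $\Phi(Q)-\Phi(P)\le\varphi(k)$ with probability at least $1/2$. Hence $d(p_P,C_{i,S})^2\le\varphi(k)$ with probability at least $1/3$.
\end{proof}

\subsection*{Using the balance condition}
Write
$$\partial_u\Psi=\Psi(a,b)-\Psi(a-u,b),\qquad\partial^z\Psi=\Psi(a,b)-\Psi(a,b-z),$$
and for $s>L$ define
\begin{align*}
e_s={}&\sqrt{\varphi(s)}\,\big(\alpha\sqrt{\partial_1\Psi}+\sqrt{\partial^1\Psi}\big)\\
&+\sqrt{\partial_U\Psi}\,\sqrt{\varphi(s)-\varphi(s-U)}+\sqrt{\partial^Z\Psi}\,\sqrt{\varphi(s)-\varphi(s-Z)}.
\end{align*}

\begin{lemma}\label{l:master}
$\displaystyle 2^{-j}\av_{s\in I_j}\eta_s(a,b)\lesssim\alpha D+\sum_{s>L}\mu(s)\,e_s.$
\end{lemma}

\begin{proof}
Fix $A$ and $E$, and consider a pair $(i,S)$ with $|S|=s>L$ that satisfies \eqref{e:typical}. Keeping $(i,S)$ fixed, we move $(A,E)$ by three permutations in turn.
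\begin{enumerate}
\item If $i$ is not spare, exchange it with a spare index outside $S$.
\item Exchange the heads lying in $S$ with spare indices outside $S\cup\{i\}$.
\item Exchange the spare indices lying in $S$ with tails outside $S$.
\end{enumerate}
There is room for this because $n/D$ is much larger than $JL$. The second step moves at most $U$ heads and the third at most $Z$ tails.

Note that $\pi P(A,E)$ has the same distribution as $P(\pi A,\pi E)$. At the end, $i$ is spare and $S$ consists of tails. So by Lemma \ref{l:ip}(3) the final value of $\E\<p_P,p_{i,S}\>$ is at least $\frac12\eta_s(a,b)$.

We bound the change at each step using Lemma \ref{l:exchange} and the concavity of the square root. In each step, $P'$ is obtained by deleting the heads or tails that are moved. We take $S'=\emptyset$ in the first step, and let $S'$ be the unmoved part of $S$ in the other two. The proportion of indices $i$ that are heads is at most $\alpha$. Pairs that violate \eqref{e:typical} are negligible, since all inner products and all $\eta_s$ are at most $n^2$ in absolute value. Thus
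$$\av_{i\notin S,\ |S|=s}\E\<p_P,p_{i,S}\>\ge\tfrac12\eta_s(a,b)-2e_s-n^{-2}.$$

Substitute this into the expectation of \eqref{e:bal} and discard the non-negative terms $\eta_s$ with $s\notin I_j$. By \eqref{e:size}, the term with $s=D^5$ is at least $-4D^8\sqrt{2\alpha/n}$. This is $O(\alpha D)$ in absolute value, because $\alpha\ge D^{-20}$ and $n$ is comparable to $D^{35}$.
\end{proof}

\subsection*{Proof of Proposition \ref{p:stab}}
We shall average Lemma \ref{l:master} over a range of $(a,b)$ on which the increments of $\Psi$ are small. The function
$$\omega(b)=\varphi(h)-\Psi(a_0,b)/a_0+1/n$$
is non-increasing and takes values in $[1/n,2n]$. Divide the range of $b$ into $J+2$ consecutive intervals of nearly equal length. One of them, say $[b_0,b_1]$, has $\omega(b_0)\le2\omega(b_1)$. Note that $b_1-b_0-Z\gtrsim n/D$. From now on, averages over $a$ and $b$ are taken over $0\le a<a_0$ and $b_0+Z<b\le b_1$. Put
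$$H=\av_{a,b}\ \av_{s\in I_j}\eta_s(a,b),\qquad V=\min\{1,\ \Delta_{j+2}+H+1/n\}.$$
The last assertion of Lemma \ref{l:marginal} gives
\begin{equation}\label{e:lower}
\varphi(jL)-\varphi(k)\le6H.
\end{equation}

Sum the lower bound of Lemma \ref{l:marginal} over $a$, and then average over $b$ and $s$. This gives $\omega(b_1)\le\Delta_{j+2}+H+2/n$. The upper bound in that lemma shows that $a\varphi(h)-\Psi(a,b)$ is non-negative and non-decreasing in $a$. Hence
$$\Psi(a,b_1)-\Psi(a,b_0)\le a\varphi(h)-\Psi(a,b_0)\le a_0\,\omega(b_0).$$
Together with \eqref{e:size}, this bounds the left side by $4a_0V$. By telescoping,
\begin{equation}\label{e:incr}
\av_{a,b}\partial_u\Psi\le2u,\qquad\av_{a,b}\partial^z\Psi\lesssim z\,\alpha DV\quad(z\le Z).
\end{equation}

To control the increments of $\varphi$, introduce
$$Y=\max\Big\{D,\ \max_{1\le l\le J+2}2^{-l}\sqrt{L\Delta_l}\Big\},$$
which does not depend on $j$ or $k$. For $z\le L/2$, the average of $\varphi(s)-\varphi(s-z)$ over $I_l$ is at most $z\Delta_{l+1}/L$. Therefore
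\begin{gather*}
\sum_{s>L}\mu(s)\sqrt{\varphi(s)-\varphi(s-z)}\lesssim Y\sqrt z/L,\\
\sum_{s>L}\mu(s)\sqrt{\varphi(s)}\lesssim1+Y/\sqrt L\lesssim Y/D.
\end{gather*}
Average Lemma \ref{l:master} over $a$ and $b$, using these estimates, \eqref{e:incr}, and the bounds $U\lesssim\alpha L$ and $Z\lesssim L/D$. We obtain
\begin{equation}\label{e:main}
\begin{aligned}
2^{-j}H&\lesssim\alpha D+\frac YD\big(\alpha+\sqrt{\alpha DV}\big)+\frac{UY}L+\frac{ZY}L\sqrt{\alpha DV}\\
&\lesssim\alpha Y+Y\sqrt{\alpha V/D}.
\end{aligned}
\end{equation}
By the definition of $Y$, we have $4^{-j}V\lesssim4^{-j}H+Y^2/L$. Multiplying \eqref{e:main} by $2^{-j}$ therefore gives
$$4^{-j}H\lesssim\alpha Y+Y\sqrt{\alpha/D}\,\Big(\sqrt{4^{-j}H}+Y/\sqrt L\Big).$$
We solve this quadratic inequality, using $Y\ge D$:
\begin{equation}\label{e:solved}
4^{-j}H\lesssim Y^2\Big(\frac\alpha D+\sqrt{\frac\alpha{DL}}\Big).
\end{equation}

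First take $k=L/2$, so that $\alpha L\le10\delta$. Then \eqref{e:lower} and \eqref{e:solved} give
$$4^{-j}L\Delta_j\lesssim Y^2\sqrt{\delta/D}\qquad(1\le j\le J).$$
For large $n$ it follows that $4^{-j}L\Delta_j<Y^2$. This also holds for $j=J+1$ and $j=J+2$, since $\Delta_j\le n$ and $2^{-J}\le n^{-2}$. Hence $Y=D$.

Still with $k=L/2$, we combine \eqref{e:lower}, \eqref{e:main} and $V\le1$ to get
$$2^{-j}\Delta_j\lesssim\alpha D+\sqrt{\alpha D}\lesssim D/\sqrt L.$$
For $j=J+1$ and $j=J+2$ we have $2^{-j}\Delta_j\le1/n$. This proves (2).

Finally, take $j=1$ and any $k$ in the given range. Since $\alpha\le D/k$, the inequalities \eqref{e:lower} and \eqref{e:solved} give
$$1-\varphi(k)\le\varphi(L)-\varphi(k)\lesssim D^2/k+D^2/\sqrt{kL}\lesssim D^2/k.$$
This proves (1). \qed

\section{The Column Criterion}\label{s:proof}

We complete the proof of Theorem \ref{t:column} by finding a single column that violates \eqref{e:bal}.

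Put $r=D^5$. As $K$ runs over the integers in $(D^8,2D^8]$, both $\varphi(K)-\varphi(K-1)$ and $(\varphi(K+r)-\varphi(K))/r$ have average at most $(1-\varphi(D^8))/D^8$. So by Proposition \ref{p:stab}(1) we can choose $K$ in this interval with
\begin{equation}\label{e:K}
\varphi(K)-\varphi(K-1)\lesssim\frac{D^2}{K^2},\qquad\varphi(K+r)-\varphi(K)\lesssim\frac1{KD}.
\end{equation}
Fix $T\subseteq[n]\ssm\{1\}$ with $|T|=K$ and let $y=p_{1,T}$. For $i\in[n]$ and $z\in X$, define
$$g_i(z)=\sum_{s>L}\mu(s)\av_{S}\<z,p_{i,S}\>,$$
where $S$ runs over the $s$-element subsets of $[n]\ssm\{i\}$. The weights in this sum add up to $1-2^{-J}$. Multiplied by $n$, the inequality \eqref{e:bal} reads
\begin{equation}\label{e:final}
\sum_{i=1}^ng_i(y)+4D^8\av_{i\notin R,\ |R|=r}\<y,p_{i,R}\>\le n^{-7}.
\end{equation}

We need two preliminaries. First, when $\{i\}\cup R$ is disjoint from $\{1\}\cup T$ and $|R|=r$, the inner product $\<p_{1,T},p_{i,R}\>$ has a value $\sigma$ that depends only on $K$ and $r$. By Lemma \ref{l:norm}, $\sigma\ge0$.

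Secondly, suppose $i\notin R$ and $r\le|R|\le K$, and let $|S|\in I_l$. Comparing both points with $p_{i,R\cup S}$ and using \eqref{e:nest}, we get
$$d(p_{i,R},p_{i,S})\le2\sqrt{\Delta_{l+2}+1-\varphi(r)}.$$
So Proposition \ref{p:stab} gives
\begin{equation}\label{e:close}
\sum_{s>L}\mu(s)\av_Sd(p_{i,R},p_{i,S})\lesssim D^{-9/2}+D^{-3/2}\lesssim D^{-3/2}.
\end{equation}

We now estimate the terms of \eqref{e:final}.

\smallskip
\noindent\emph{The term $i=1$.} By Lemma \ref{l:ip}(2), $\<y,p_{1,S}\>\ge|y|^2-|y|\,d(y,p_{1,S})$. Also $|y|^2=\varphi(K)=1-o(1)$. So \eqref{e:close} gives
$$g_1(y)\ge1-o(1).$$

\smallskip
\noindent\emph{The terms with $i\notin T\cup\{1\}$.} By Lemma \ref{l:norm}, $\<y,p_{i,S}\>\ge0$ unless $1\in S$, and in that case $2\<y,p_{i,S}\>\ge\varphi(s)-\varphi(s+K)$. The proportion of sets $S$ that contain $1$ is $s/(n-1)\lesssim L/n$. The average of $\varphi(s+K)-\varphi(s)$ over $I_l$ is at most $K\Delta_{l+2}/L$. Hence, by Proposition \ref{p:stab}(2),
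\begin{equation}\label{e:outside}
-g_i(y)\lesssim\frac Kn\sum_{l=1}^J2^{-l}\Delta_{l+2}\lesssim\frac{KD}{n\sqrt L}\lesssim\frac1{nD}.
\end{equation}
The sum of these terms is at least $-o(1)$.

\smallskip
\noindent\emph{The terms with $i\in T$.} Choose an $r$-element set $R$ disjoint from $T\cup\{1\}$. Form $T'$ from $T$ by replacing $i$ with an index outside $T\cup R\cup\{1\}$, and let $y'=p_{1,T'}$. Then $\<y',p_{i,R}\>=\sigma$. By \eqref{e:nest} and \eqref{e:K}, $d(y,y')\lesssim D/K$. Lemma \ref{l:norm}, with $M_{i,R}$ as the normalising group, and \eqref{e:K} give $-\<y,p_{i,R}\>\lesssim1/(KD)$. By Lemma \ref{l:ip}(1),
$$\<y,p_{i,S}\>\ge\<y',p_{i,S}\>+\<y,p_{i,R}\>-\sigma-d(y,y')\,d(p_{i,R},p_{i,S}).$$
Since $i\notin T'$, the estimate \eqref{e:outside} applies to $g_i(y')$. Using \eqref{e:close} as well, we find
$$g_i(y)\ge-\sigma-\tilde O\Big(\frac1{nD}+\frac1{KD}+\frac1{K\sqrt D}\Big).$$
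The sum of these $K$ terms is at least $-K\sigma-o(1)$.

\smallskip
\noindent\emph{The last term.} For at least half of the pairs $(i,R)$, the inner product equals $\sigma$. It is non-negative unless $i\in T\cup\{1\}$ or $1\in R$. These exceptions form a proportion at most $2K/n$ of the pairs, and for them the inner product is at least $-1$. So the last term of \eqref{e:final} is at least
$$4D^8(\sigma/2-2K/n)\ge K\sigma-o(1).$$

\smallskip
Adding up, the left side of \eqref{e:final} is at least $1-o(1)$. All of the estimates are uniform in the group and the action, so we have a contradiction once $n$ exceeds an absolute constant. This proves Theorem \ref{t:column}. \qed

\begin{remark}
The exponent in Theorem \ref{t:column} cannot be raised to $2$. Let $\sym(n)$ act on the Euclidean space of skew-symmetric matrices $(y_{ij})$, and let $M_{ij}$ be generated by the reflection in the hyperplane $y_{ij}=1$. This is a column system in dimension $\binom n2$ in which every $M_{i,S}$ is finite, and it has no global fixed point.
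\end{remark}

\section{Column subgroups in automorphism groups of free groups}\label{s:aut}

Let $\e_i$ be the automorphism that inverts $x_i$ and fixes the other basis elements. Let $W<\saut$ be the group of signed permutations of the basis with determinant $1$, and put $M_{ij}=\<\lambda_{ij},\rho_{ij}\>$. Then $M_{i,S}$ consists of the automorphisms $x_i\mapsto ux_iv$ with $u,v\in\<x_j\mid j\in S\>$. Conditions (C1) and (C2) are immediate. Condition (C3) holds because conjugation by an automorphism $\theta$ of $\<x_k,x_l\>$ replaces $(u,v)$ with $(\theta(u),\theta(v))$. By Nielsen's theorem, this column system generates $\saut$.

\subsection*{Almost fixed points}
Let $F$ be a group with a finite generating set $B$. For $w\in F$ and $T\subseteq\{1,2,3\}$, let $w_T\in F^3$ have coordinate $w$ in the positions belonging to $T$ and $1$ elsewhere. For an action of $F^3$ on $X$, define
$$e_T(X)=\inf_{y\in X}\sum_{w\in B}d(y,w_Ty)^2.$$

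\begin{lemma}\label{l:three}
If $F^3$ acts by isometries on a finite-dimensional complete \cat space $X$, then $\sum_T(-1)^{|T|}e_T(X)=0$.
\end{lemma}

\begin{proof}
We use induction on the geometric dimension of $X$, that is, the supremum of the dimensions of its compact subsets. This does not increase under ultralimits, and it increases when one takes a product with $\R$; see \cite[Section 2.1]{CL}. If $F^3$ has a fixed point, as it does in dimension $0$, then every $e_T$ vanishes.

Suppose that $F^3$ fixes no point of $X\cup\partial X$. By \cite[Proposition 1.8(i)]{CL}, the action is non-evanescent: the maximal displacement of a finite generating set is unbounded on every unbounded subset of $X$. Monod's splitting theorem \cite[Theorem 9]{Mo} says that a non-evanescent action of a direct product leaves invariant a non-empty closed convex subspace that splits equivariantly as a product. Here it has the form $X_1\times X_2\times X_3$, with the $t$-th factor of $F^3$ acting only on $X_t$. Projection to this subspace does not increase displacements, so $e_T=\sum_{t\in T}e_{\{t\}}$ and the alternating sum is zero.

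Finally, suppose that $F^3$ fixes $\xi\in\partial X$, and let $c$ be a ray to $\xi$. Displacement functions are non-increasing along rays to $\xi$, so $F^3$ acts on an ultralimit of the pointed spaces $(X,c(m))$, $m\in\mathbb N$. The rays to $\xi$ give rise to parallel lines in this ultralimit. The union of all lines parallel to them is an invariant closed convex subspace $\R\times X'$ \cite[II.2.14]{BH}. The action preserves this splitting, and on $\R$ it is given by a homomorphism $\tau:F^3\to\R$.

Monotonicity along rays gives $e_T(\R\times X')\le e_T(X)$. The reverse inequality holds because displacements in the ultralimit are limits of displacements in $X$. Thus
$$e_T(X)=e_T(X')+\sum_{w\in B}\Big(\sum_{t\in T}\tau(w_{\{t\}})\Big)^2.$$
The alternating sum of the first terms vanishes by induction. That of the second terms vanishes because the third difference of a quadratic polynomial is zero.
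\end{proof}

\begin{prop}\label{p:almost}
Let $\saut$ act by isometries on a finite-dimensional complete \cat space. If $|S|\le n-3$ and $i\notin S$, then $\<\rho_{ij}\mid j\in S\>$ has almost fixed points.
\end{prop}

\begin{proof}
We may assume that $i=1$ and $2,3\notin S$. Let $F$ be free on $B=\{x_j\mid j\in S\}$. Map $F^3$ to $\saut$ by letting $(w_1,w_2,w_3)$ send $x_t$ to $x_tw_t$ for $t=1,2,3$.

Given $t\in T$, change the basis by replacing $x_u$ with $x_ux_t^{-1}$ for each $u\in T\ssm\{t\}$. Every $w_T$ fixes all elements of the new basis except $x_t$. So the homomorphisms $w\mapsto w_T$ and $w\mapsto w_{\{t\}}$ are conjugate in $\saut$. It follows that $e_T$ has the same value $e$ for all seven non-empty sets $T$. By Lemma \ref{l:three}, $-3e+3e-e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The group in question has almost fixed points by Proposition \ref{p:almost}. Suppose that it has a fixed point. Its conjugate by $\e_1\e_n$ is generated by the corresponding $\lambda_{1j}$ and commutes with it. So $M_{1,S}$ has a fixed point for a set $S$ of size $\lfloor n/2\rfloor$. By (C1), Theorem \ref{t:column} applies, and $\saut$ has a fixed point, contrary to hypothesis.
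\end{proof}

\subsection*{Cellular actions}

\begin{proof}[Proof of Theorem \ref{t:cell}]
If $\saut$ has a fixed point, then $\aut$ has a finite orbit and hence a fixed point. So by Theorem \ref{t:general} it suffices to show that a finitely generated group of cellular isometries with almost fixed points has a fixed point.

Pass to the second barycentric subdivision. This is a simplicial complex with finitely many shapes, and distinct vertices of a simplex lie in distinct orbits. Let $m$ be its dimension and let $\beta_v$ be the barycentric coordinate at the vertex $v$, extended by zero. As there are finitely many shapes, the functions $\beta_v$ have a common Lipschitz constant $\Lambda$.

Given a point $y$, choose $v$ with $\beta_v(y)\ge1/(m+1)$. If $d(y,gy)<1/(\Lambda(m+1))$, then both $\beta_v(gy)$ and $\beta_{gv}(gy)$ are positive. So $v$ and $gv$ lie in a common simplex, and therefore $gv=v$. It remains to choose $y$ so that this inequality holds for every generator $g$.
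\end{proof}

\begin{remark}
Theorem \ref{t:general} gives a fixed point, in the same range of dimensions, in two further cases.

The first is when the action factors through a group acting properly and cocompactly. One can then translate almost fixed points into a compact set and pass to a subsequence to obtain a fixed point.

The second is when the action is semisimple and there is a constant $C$ with $d(y,\fix(g))\le C\,d(y,gy)$ for all $y$ and all elliptic $g$. Every element of the group in Proposition \ref{p:almost} is then elliptic. Schillewaert \cite[Theorem A]{Sc} proves that, under this inequality and in finite dimension, a finitely generated group of elliptic isometries has a fixed point.
\end{remark}

\section{Actions on Hadamard manifolds}\label{s:had}

Let $n\ge7$ and let $\saut$ act by isometries on a Hadamard manifold $X$ of dimension $m$. If a group fixes $x\in X$, then the exponential map identifies its action on $T_xX$ with its action on $X$. The derivatives of an elliptic isometry at two of its fixed points are conjugate by parallel transport. So an elliptic isometry has a well-defined \emph{trace}, which is invariant under conjugation. Recall also that the Nielsen transformations are all conjugate in $\saut$.

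\subsection*{Nielsen-elliptic actions}

\begin{prop}\label{p:exp}
If the action is non-trivial and a Nielsen transformation has a fixed point, then $m\ge2^{n-2}-1$.
\end{prop}

\begin{proof}
The elements $\rho_{j1}$, $2\le j\le n$, commute, so they have a common fixed point. For $S\subseteq\{2,\dots,n\}$ put $u_S=\prod_{j\in S}\rho_{j1}$, and let $U_S$ be its derivative at this point. These commuting orthogonal matrices can be simultaneously diagonalised over $\mathbb C$. Hence the matrix
$$G=\big({\rm tr}\,U_SU_T^{-1}\big)_{S,T}$$
has rank at most $m$.

Let $t_1$ and $t_2$ be the traces of $\rho_{21}$ and $\rho_{21}\rho_{31}^{-1}$. Since the conjugates of $\rho_{21}$ generate $\saut$, we have $t_1\ne m$. Apply the change of basis from the proof of Proposition \ref{p:almost} to $S\ssm T$ and to $T\ssm S$. This shows that $u_Su_T^{-1}$ is conjugate to $\rho_{21}^{\pm1}$ if exactly one of these sets is non-empty, and to $\rho_{21}\rho_{31}^{-1}$ if both are. The corresponding entries of $G$ are $t_1$ and $t_2$, and the diagonal entries are $m$.

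If $t_1=t_2$, then $G$ differs from $(m-t_1)I$ by a matrix of rank at most one, so $m\ge2^{n-1}-1$. Otherwise, consider the submatrix with rows $S\cup\{2\}$ and columns $T$, where $S,T\subseteq\{3,\dots,n\}$. Its entries are $t_1$ when $T\subseteq S$ and $t_2$ otherwise. Subtracting $t_2$ from every entry leaves an invertible triangular matrix, so $m\ge2^{n-2}-1$.
\end{proof}

\subsection*{Forcing a Nielsen transformation to have a fixed point}

\begin{prop}\label{p:quad}
If $m<\frac12n(n+1)-1$, then a Nielsen transformation has a fixed point.
\end{prop}

\begin{proof}
Let $x$ be a fixed point of $W$. Let $N<W$ consist of the products of an even number of the $\e_i$. For $I\subseteq[n]$, let $\chi_I(\nu)=\pm1$ record the parity of the number of $x_i$ with $i\in I$ that are inverted by $\nu\in N$. These are all the characters of $N$, and distinct sets give the same character only if they are complementary.

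Let $\T_I\subseteq T_xX$ be the eigenspace of $\chi_I$. The group $W$ permutes these spaces through $\sym(n)$. If $3\le|I|\le n/2$, the orbit of $\chi_I$ has $\binom n{|I|}$ elements, or half as many when $|I|=n/2$. For $n\ge7$ this exceeds $m$, so $\T_I=0$. Thus
$$T_xX=\T_\emptyset\oplus\bigoplus_i\T_i\oplus\bigoplus_{i<j}\T_{ij},\qquad m=m_0+nm_1+\binom n2m_2,$$
where $m_0,m_1,m_2$ are the dimensions of the three kinds of summand. Clearly $m_2\le1$.

\smallskip
\noindent\emph{Case 1: $m_2=0$.} For $j\ge2$ let $\pi_j=\lambda_{j1}\rho_{j1}$, which sends $x_j$ to $x_1x_jx_1$. These elements commute, and
$$\nu\pi_j\nu^{-1}=\pi_j^{\chi_{1j}(\nu)}\quad\text{for }\nu\in N.$$
So $\pi_j$ preserves $\fix(\ker\chi_{1j})$, which equals $\fix(N)$ because $\T_{1j}=0$. Choosing $\nu$ with $\chi_{1j}(\nu)=-1$, we get $\pi_jx=\nu\pi_jx=\pi_j^{-1}x$. Thus $\pi_j^2$ fixes $x$.

Let $Q_j$ be the derivative of $\pi_j^2$ at $x$ and put $B_j=Q_j-Q_j^{-1}$. The $B_j$ are commuting skew-symmetric operators with $\nu B_j\nu^{-1}=\chi_{1j}(\nu)B_j$. Hence $B_j$ maps $\T_1$ to $\T_j$, maps $\T_j$ to $\T_1$, and vanishes on the other summands. If $j\ne l$, $v\in\T_j$ and $v'\in\T_l$, then
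$$\<B_jv,B_lv'\>=-\<v,B_lB_jv'\>=0.$$
So the $n-1$ subspaces $B_j\T_j$ of $\T_1$ are mutually orthogonal. As $m_1<n-1$, one of them is zero, and we may assume it is the one with $j=2$. By skew-symmetry $B_2=0$. Hence $\pi_2^4$ acts trivially on $X$, and so does its conjugate $\pi_3^4$.

We now compute in the isometry group of $X$. There, $\lambda_{31}^4=\rho_{31}^{-4}$, and this element commutes with $\lambda_{32}$. Also $\pi_2^4\lambda_{32}\pi_2^{-4}$ is the automorphism $x_3\mapsto x_1^4x_2x_1^4x_3$. Therefore
$$\lambda_{32}=\pi_2^4\lambda_{32}\pi_2^{-4}=\lambda_{31}^4\lambda_{32}\lambda_{31}^4=\lambda_{32}\lambda_{31}^8.$$
So $\lambda_{31}$ acts with finite order and has a fixed point.

\smallskip
\noindent\emph{Case 2: $m_2=1$.} Here $m_1=0$ and $m_0\le n-2$. A representation of $\sym(n)$ of degree at most $n-2$ factors through the sign, so this is true of the action of $W$ on $\T_\emptyset$.

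Let $\kappa\in W$ send $(x_4,x_5)$ to $(x_5,x_4^{-1})$. Let $X_0$ be the common fixed-point set of $\kappa$ and the elements of $N$ that fix $x_1$ and $x_2$. As $\kappa$ induces an odd permutation,
$$T_xX_0\subseteq\T_\emptyset^W\oplus\T_{12}.$$
Embed ${\rm Aut}\<x_1,x_2\>$ in $\saut$ by composing the automorphisms of determinant $-1$ with $\e_3$. This subgroup centralises the elements that define $X_0$, so it acts on $X_0$.

Let $\tau$ interchange $x_1$ and $x_2$, and put $\theta=\tau\e_2$. The images of $\tau$ and $\theta$ in $W$ differ by $\e_2\e_3$, so they act on the line $\T_{12}$ with opposite signs. One of them therefore acts trivially on $X_0$.

Suppose that $\tau$ does. The automorphism $\rho_{12}\e_2$ interchanges $x_1$ and $x_1x_2$, so it is conjugate to $\tau$ and also acts trivially. Hence $\rho_{12}^2$ fixes $x$. If instead $\theta$ acts trivially, then the identity
$$\theta=\rho_{12}\,\rho_{21}^{-1}\lambda_{12}=\rho_{12}\,(\theta\rho_{12}\theta^{-1})(\theta^2\rho_{12}\theta^{-2})$$
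shows that $\rho_{12}^3$ fixes $x$. In either case $\rho_{12}$ has a finite orbit, and hence a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:had}]
For $n\ge7$ we have $2^{n-2}\ge\frac12n(n+1)$, so Propositions \ref{p:quad} and \ref{p:exp} together prove (1). By Proposition \ref{p:almost}, Nielsen transformations have translation length zero, so in a semisimple action they have fixed points; this was first proved in \cite{Br2}. Thus (2) follows from Proposition \ref{p:exp}.
\end{proof}

\end{document}
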